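\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pkr}{\operatorname{pker}}
\newcommand{\dd}{{\rm \, d}}

\title[Weak*-Closed Maximal Left Ideals]{A short proof of White's classification of weak*-closed maximal left ideals of measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of White's classification of the weak*-closed maximal left ideals of $M(G)$, where $G$ is a Hermitian locally compact group whose irreducible representations vanish at infinity modulo their projective kernels. The longest step of the original argument, which shows that a projective kernel is compact, is replaced by one application of the Hahn--Banach Theorem. Separately, we show by an example that the hypothesis on the representations cannot be removed, which disproves two conjectures of White.
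\end{abstract}

\maketitle

\section{Introduction}
\noindent
This article concerns the connection between the maximal left ideals of the measure algebra of a locally compact group $G$ and the decay of the matrix coefficients of $G$. A representation $\pi$ of $G$ and a vector $\xi \in \HH_\pi$ give rise to the left ideals
$$\J_{\pi,\xi} = \{ \mu \in M(G) : \pi(\mu)\xi = 0 \} \qquad \text{and} \qquad \I_{\pi,\xi} = \J_{\pi,\xi} \cap L^1(G).$$
Our aim is to give a simple proof of the following theorem of White \cite[Theorem 4.11]{W}, the main result of that paper. (We follow the numbering of the arXiv version throughout.)

\begin{theorem}[White] \label{main}
Let $G$ be a Hermitian locally compact group, all of whose irreducible representations vanish at infinity modulo their projective kernels. For a subset $J \subset M(G)$ the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $J$ is a weak*-closed maximal left ideal of $M(G)$;
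\item[\rm (b)] $J = \J_{\pi,\xi}$ for some $\pi \in \widehat{G}$ vanishing at infinity and some unit vector $\xi \in \HH_\pi$ for which $\I_{\pi,\xi}$ is a maximal modular left ideal of $L^1(G)$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the one in \cite{W}. It rests on thirteen preparatory statements \cite[3.1--3.3 and 4.1--4.10]{W}, several of which have other uses there, together with lemmas from \cite{W1, W3} and Palmer's characterisation of Hermitian algebras. Its longest part shows that the projective kernel of $\pi$ is compact when $\J_{\pi,\xi}$ is weak*-closed. To this end White proves that, for a non-compact group $H$, the space $C_0(H)$ has no non-zero finite-dimensional translation-invariant subspace, and deduces that left ideals of finite codimension in $M(H)$ are weak*-dense. He then reduces to this case by restricting to a subgroup, using an ergodic action on a commutative von Neumann algebra.

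We shall need none of these steps. If $\J_{\pi,\xi}$ is weak*-closed, then it is annihilated by some $\phi \in C_0(G)$ with $\phi(e)=1$. Such a function obeys every linear relation obeyed by the vectors $\pi(t)\xi$. It therefore has modulus $1$ on the projective kernel, which must then be compact. The passage between $M(G)$ and $L^1(G)$, which \cite{W} treats in the setting of multiplier algebras and dual Banach algebras, is reduced to a single formula that recovers $J$ from $J \cap L^1(G)$.

Three ingredients are shared with White's proof. We use the Hermitian hypothesis through Palmer's Theorem, which is our only input beyond textbook facts. We use an approximate identity as in \cite[Lemma 2.1]{W3} and \cite[Corollary 4.4]{W}. Finally, our reason why the ideals in (b) are weak*-closed is the one behind \cite[Lemma 4.5]{W}. The algebra in Lemma \ref{lem}(ii) is the standard way of comparing the maximal left ideals of a ring with those of an ideal.

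White conjectured that Theorem \ref{main} holds for all Hermitian groups \cite[Conjecture 1.1]{W}. He also conjectured that an irreducible representation $\pi$ of such a group vanishes at infinity precisely when some $\J_{\pi,\xi}$ is weak*-closed and maximal \cite[Conjecture 1.2]{W}. One might hope that a simpler proof would extend this far, but both conjectures turn out to be false.

\begin{theorem} \label{counter}
There are a countable discrete Hermitian group $G$, a representation $\pi \in \widehat{G}$, and a unit vector $\xi \in \HH_\pi$ such that $\J_{\pi,\xi}$ is a weak*-closed maximal left ideal of $M(G) = \ell^1(G)$, although $\pi$ does not vanish at infinity. Moreover, this ideal is not of the form $\J_{\sigma,\eta}$ for any $\sigma \in \widehat{G}$ that vanishes at infinity.
\end{theorem}

This also answers \cite[Question 8.2(ii)]{W}, which asks whether the $\ell^1$-algebra of an infinite group can have a weak*-closed maximal left ideal at all.

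Section 2 contains the definitions, and Section 3 the whole proof of Theorem \ref{main}. Section 4, which is independent of Section 3, proves Theorem \ref{counter}. We end with a question in Section 5.

\section{Background and Notation}
\noindent
Our notation agrees with \cite{W}, and the standard facts below can be found in \cite{F}. Representations are unitary and strongly continuous, and $\widehat{G}$ is the set of equivalence classes of irreducible ones. The coefficients of $\pi$ are the functions $(\xi *_\pi \eta)(t) = \langle \pi(t)\xi, \eta \rangle$, and $\pi$ acts on measures by
\begin{equation} \label{coef}
\langle \pi(\mu)\xi, \eta \rangle = \int_G \xi *_\pi \eta \dd \mu \qquad (\mu \in M(G), \ \xi, \eta \in \HH_\pi).
\end{equation}
The \textit{projective kernel} $\pkr \pi$ is the closed normal subgroup of those $t \in G$ for which $\pi(t)$ is a scalar. The representation \textit{vanishes at infinity} if all of its coefficients lie in $C_0(G)$. It does so \textit{modulo its projective kernel} if their moduli, viewed as functions on $G/\pkr \pi$, lie in $C_0(G/\pkr \pi)$. When $\pkr \pi$ is compact the two conditions coincide, since compact subsets of the quotient then have compact preimages.

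The weak*-topology on $M(G)$ is that given by $M(G) = C_0(G)'$. The algebra $M(G)$ has identity $\delta_e$ and contains $L^1(G)$ as a two-sided ideal. Let $(e_\alpha)$ be the usual approximate identity of $L^1(G)$, formed by the normalised indicator functions of compact neighbourhoods shrinking to $e$. Then $e_\alpha * \mu \to \mu$ weak* for each $\mu \in M(G)$, because functions in $C_0(G)$ are uniformly continuous. Also $\pi(e_\alpha) \to \id$ strongly for each representation $\pi$.

A left ideal $I$ of an algebra $A$ is \textit{modular} if it has a \textit{modular right identity}, that is, an element $u \in A$ with $a - au \in I \ (a \in A)$. The group $G$ is \textit{Hermitian} if the self-adjoint elements of $L^1(G)$ have real spectra. We use this hypothesis in the following form \cite{P72}.

\begin{theorem}[Palmer] \label{palmer}
If $G$ is Hermitian and $I$ is a maximal modular left ideal of $L^1(G)$, then $I = \I_{\pi,\xi}$ for some $\pi \in \widehat{G}$ and some unit vector $\xi \in \HH_\pi$.
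\end{theorem}

\section{Classification of the Weak*-Closed Maximal Left Ideals}
\noindent
We need one lemma, which holds for every locally compact group $G$. Write $A = L^1(G)$.

\begin{lemma} \label{lem}
Let $J$ be a proper weak*-closed left ideal of $M(G)$, and let $I = J \cap A$. Then
\begin{enumerate}
\item[\rm (i)] $J = \{ \mu \in M(G) : A * \mu \subset I \}$;
\item[\rm (ii)] $J$ is maximal in $M(G)$ if and only if $I$ is maximal modular in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\mu \in J$, then $A * \mu \subset J \cap A$. If $A * \mu \subset I$, then $\mu$ is the weak*-limit of the elements $e_\alpha * \mu \in J$, and so lies in $J$.

(ii) Suppose that $J$ is maximal. For $\mu \notin J$, the left ideal $A * \mu$ of $M(G)$ is not contained in $J$, by (i), and so
$$A * \mu + J = M(G).$$
Taking $\mu = \delta_e$ shows that $I \neq A$, and gives $u \in A$ with $\delta_e - u \in J$; this $u$ is a modular right identity for $I$. Taking any $\mu \in A \setminus I$ and intersecting with $A$ gives $A * \mu + I = A$. Thus $I$ is maximal.

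Conversely, suppose that $I$ is maximal, with modular right identity $u$. By (i) we have $\delta_e - u \in J$. For $\mu \notin J$, part (i) also gives $A * \mu \not\subset I$, so that $u \in A = A * \mu + I$. Hence any left ideal containing $J$ and $\mu$ contains $\delta_e$, and $J$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b) $\Rightarrow$ (a). By \eqref{coef}, $J$ is the annihilator of the functions $\xi *_\pi \eta \in C_0(G)$ $(\eta \in \HH_\pi)$, so it is weak*-closed. It is proper because $\xi \neq 0$, and hence maximal by Lemma \ref{lem}(ii).

(a) $\Rightarrow$ (b). By Lemma \ref{lem}(ii), $J \cap A$ is maximal modular, so by Theorem \ref{palmer} it equals $\I_{\pi,\xi}$ for some $\pi \in \widehat{G}$ and some unit vector $\xi$. Since $\pi(e_\alpha) \to \id$ strongly, Lemma \ref{lem}(i) gives
$$J = \{ \mu \in M(G) : \pi(f)\pi(\mu)\xi = 0 \text{ for all } f \in A \} = \J_{\pi,\xi}.$$
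As $J$ is weak*-closed and $\delta_e \notin J$, the Hahn--Banach Theorem provides $\phi \in C_0(G)$ which annihilates $J$ and satisfies $\phi(e) = 1$. Let $z \in \pkr \pi$, say $\pi(z) = \lambda \id$, where $|\lambda| = 1$. Then $\delta_z - \lambda \delta_e \in J$, whence $\phi(z) = \lambda$. Thus $\pkr \pi$ is a closed subset of the compact set $\{ t \in G : |\phi(t)| \geq 1 \}$. By hypothesis $\pi$ vanishes at infinity modulo this compact subgroup, and so $\pi$ vanishes at infinity.
\end{proof}

\section{An Example}
\noindent
In this section we prove Theorem \ref{counter}. The proof above produced a function $\phi \in C_0(G)$ annihilating $\J_{\pi,\xi}$, and we shall see that in general such a function can exist even though $\xi *_\pi \xi \notin C_0(G)$. We start with finite groups. The use of cubic phases to obtain small coefficients is borrowed from Alltop \cite{A}.

\begin{lemma} \label{finite}
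For each $\varepsilon > 0$ there are a finite group $F$, an element $s \in F \setminus \{e\}$, a representation $\rho \in \widehat{F}$, and vectors $\xi, \eta \in \HH_\rho$ with $\|\xi\| = \langle \xi, \eta \rangle = 1$, such that
$$|(\xi *_\rho \xi)(s)| \geq 1/2 \qquad \text{and} \qquad |(\xi *_\rho \eta)(t)| \leq \varepsilon \quad (t \in F \setminus \{e\}).$$
\end{lemma}

\begin{proof}
Take a large prime $p \equiv 2 \pmod 3$ and a non-trivial additive character $\chi$ of $\F_p$. Let $F$ be the group of maps $x \mapsto ax+b$, where $a \in \F_p^\times$ and $b \in \F_p$, and define $\rho$ on $\ell^2(\F_p^\times)$ by
$$[\rho(a,b)f](x) = \chi(bx) f(ax).$$
The operators $\rho(1,b)$ span the diagonal matrices, and the operators $\rho(a,0)$ permute the coordinates transitively, so $\rho$ is irreducible. Let $\zeta(x) = (p-1)^{-1/2}\chi(x^3)$ and $\psi = \zeta *_\rho \zeta$, so that
$$\psi(a,b) = \frac{1}{p-1} \sum_{x \neq 0} \chi\big( (a^3-1)x^3 + bx \big).$$
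Weil's bound \cite{We} states that $|\sum_{x \in \F_p} \chi(P(x))| \leq (d-1)\sqrt{p}$ for a polynomial $P$ over $\F_p$ of degree $d$, where $1 \leq d < p$. By the choice of $p$ we have $a^3 = 1$ only for $a = 1$, and therefore
$$|\psi(t)| \leq c_p := \frac{2\sqrt{p}+1}{p-1} \qquad (t \neq e).$$

Let $s = (-1,0)$, which has order two. The operator $T = 2\id + \rho(s)$ is self-adjoint, with inverse $(2\id - \rho(s))/3$. Put $\xi = T\zeta / \|T\zeta\|$ and $\eta = \|T\zeta\| \, T^{-1}\zeta$. Then $\|\xi\| = \langle \xi, \eta \rangle = 1$, and
$$(\xi *_\rho \xi)(s) = \frac{4 + 5\psi(s)}{5 + 4\psi(s)}, \qquad
(\xi *_\rho \eta)(t) = \frac{4\psi(t) + 2\psi(ts) - 2\psi(st) - \psi(sts)}{3}.$$
The first quantity tends to $4/5$ as $p \to \infty$. For $t \neq e$ the second has modulus at most $3c_p$: if $t = s$ the middle terms cancel, and otherwise none of the four arguments is $e$. Hence any sufficiently large $p$ will do.
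\end{proof}

We now form an infinite tensor product in the sense of von Neumann \cite{vN}. The proof of maximality adapts the familiar fact that a pure state of a C*-algebra is determined by its left kernel.

\begin{proof}[Proof of Theorem \ref{counter}]
For $k \geq 1$ take $F_k, s_k, \rho_k, \xi_k, \eta_k$ from Lemma \ref{finite} with $\varepsilon = 1/k$. Let $G$ be the restricted direct product of the groups $F_k$, with the discrete topology. It is the union of the finite normal subgroups $G_n = F_1 \times \cdots \times F_n$. By a theorem of Hulanicki \cite{H}, every discrete group with finite conjugacy classes is Hermitian, so $G$ is Hermitian.

Let $\pi = \bigotimes_k \rho_k$ act on the infinite tensor product of the spaces $\HH_{\rho_k}$ along the unit vectors $\xi_k$. This space is the closure of the union of the finite-dimensional subspaces
$$\mathcal{K}_n = \HH_{\rho_1} \otimes \cdots \otimes \HH_{\rho_n} \otimes \xi_{n+1} \otimes \xi_{n+2} \otimes \cdots.$$
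Since $G_n$ acts irreducibly on $\mathcal{K}_n$, the vector $\xi = \bigotimes_k \xi_k$ is cyclic. Put $\omega = \xi *_\pi \xi$ and $J = \J_{\pi,\xi}$. As $|\omega(s_k)| \geq 1/2$ for every $k$, the representation $\pi$ does not vanish at infinity.

Suppose that $J \subset \J_{\sigma,\eta}$, where $\sigma \in \widehat{G}$ and $\|\eta\| = 1$. Given $t \in G_n$, use Burnside's Theorem to choose $q = q^* \in \ell^1(G_n)$ that acts on $\mathcal{K}_n$ as the orthogonal projection onto $\C\xi$. Both $\delta_e - q$ and $q * \delta_t - \omega(t)\delta_e$ belong to $J$, and so
$$\langle \sigma(t)\eta, \eta \rangle = \langle \sigma(t)\eta, \sigma(q)\eta \rangle = \langle \sigma(q * \delta_t)\eta, \eta \rangle = \omega(t).$$
By uniqueness of the GNS construction, there is a unitary equivalence from $\pi$ to $\sigma$ taking $\xi$ to $\eta$. In particular $J = \J_{\sigma,\eta}$, and $\sigma$ does not vanish at infinity, which is the last assertion of the theorem. Now $J$ is contained in some maximal left ideal of $\ell^1(G)$, and this has the form $\J_{\sigma,\eta}$ by Theorem \ref{palmer}. Hence $J$ is maximal and $\pi$ is irreducible.

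To see that $J$ is weak*-closed, define
$$\phi(t) = \prod_{k} (\xi_k *_{\rho_k} \eta_k)(t_k) \qquad (t = (t_k) \in G).$$
All but finitely many factors equal $1$, and all have modulus at most $1$. We have $\phi(e) = 1$, and $|\phi| \leq 1/n$ off $G_n$, so that $\phi \in C_0(G)$. Let $\eta^{(n)} = \eta_1 \otimes \cdots \otimes \eta_n \otimes \xi_{n+1} \otimes \xi_{n+2} \otimes \cdots$. The coefficient
$$(\xi *_\pi \eta^{(n)})(t) = \prod_{k \leq n} (\xi_k *_{\rho_k} \eta_k)(t_k) \prod_{k > n} (\xi_k *_{\rho_k} \xi_k)(t_k)$$
annihilates $J$, is bounded in modulus by $1$, and agrees with $\phi$ on $G_n$. By dominated convergence, $\phi$ annihilates $J$. The weak*-closure of $J$ is therefore a left ideal that omits $\delta_e$, and by maximality it equals $J$.
\end{proof}

\section{An Open Question}
\noindent
The construction in Section 4 depends on an infinite tensor product, and the group it produces is not of type I. We do not know whether this is unavoidable.

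\begin{question}
Are conditions (a) and (b) of Theorem \ref{main} equivalent for every Hermitian locally compact group of type I?
\end{question}

\end{document}
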